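\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\tl}{\mathfrak{t}^{\lambda}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\id}{id}

\title{Zamolodchikov periodicity beyond bipartite quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Galashin and Pylyavskyy proved that the $T$-system of a bipartite recurrent quiver is periodic exactly when the quiver has a strictly subadditive labeling. We characterize periodicity for cluster $T$-systems $T_j(t)T_j(t+r_j)=\cdots$ of any rank and with any step sizes $r_j$. Such a system is periodic if and only if it has a strictly subadditive labeling of the form $\nu_jz^t$ for every $z>0$. If the system is symmetric under time reversal, or if its exchange matrix has a reddening sequence, then $z=1$ is enough, and so Mizuno's necessary condition for periodicity is also sufficient. We also show that the periodicity of an arbitrary mutation loop, and its exact period, can be read from the Jacobian at a positive fixed point. The proofs rest on Laurent positivity and a volume count, and use no classification.
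\end{abstract}

\maketitle

\section{Introduction}

\subsection{$T$-systems associated with $T$-data}

Let $I$ be a finite set and let $r_i$, $i\in I$, be positive integers. Suppose that we are given polynomials
\[
N^\pm_{ij}(z)=\sum_{0<p<r_i}n^\pm_{ij}(p)\,z^p\qquad(i,j\in I)
\]
with nonnegative integer coefficients such that $n^+_{ij}(p)\,n^-_{ij}(p)=0$ for all $i,j,p$. Put
\[
A^\pm(z)=\diag(1+z^{r_i})-N^\pm(z).
\]
Following Mizuno \cite{M1}, we call $(A^+,A^-)$ a \emph{$T$-datum} if there is a diagonal matrix $D$ of positive integers such that $D^{-1}N^\pm D$ has integer coefficients and
\begin{equation}\label{eq:symplectic}
A^+(z)\,D\,A^-(z^{-1})^{\mathsf T}=A^-(z)\,D\,A^+(z^{-1})^{\mathsf T}.
\end{equation}
(Mizuno also allows a nondiagonal first term in $A^\pm$. See Remark~\ref{rem:sharp}.) The associated \emph{$T$-system} is the recurrence
\begin{equation}\label{eq:T}
T_j(t)\,T_j(t+r_j)=\prod_{i,p}T_i(t+p)^{n^+_{ij}(p)}+\prod_{i,p}T_i(t+p)^{n^-_{ij}(p)}\qquad(j\in I,\ t\in\Z),
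\end{equation}
whose initial values $T_i(p)$, $0\le p<r_i$, are independent indeterminates. It is \emph{periodic} if there is an $\Omega\geq1$ with $T_i(t+\Omega)=T_i(t)$ for all $i$ and $t$.

Condition \eqref{eq:symplectic} is what makes \eqref{eq:T} a family of exchange relations in a cluster algebra \cite{M1}. Each $T$-datum also has a $Y$-system. By Nakanishi's synchronicity theorem \cite{Na2}, it is periodic if and only if the $T$-system is.

\begin{example}\label{ex:bipartite}
Let $Q$ be a bipartite quiver. Let $A_\Gamma$ and $A_\Delta$ be the symmetric adjacency matrices of its white-to-black and its black-to-white arrows. Take $r_i=2$, $N^+=zA_\Gamma$, $N^-=zA_\Delta$ and $D=1$. Then \eqref{eq:symplectic} says that $A_\Gamma$ and $A_\Delta$ commute, which means that $Q$ is \emph{recurrent} in the sense of \cite{GP}. The system \eqref{eq:T} consists of two independent copies of the $T$-system studied there.
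\end{example}

\begin{example}\label{ex:octagon}
The following system from \cite[Table 1]{M2} has $r_1=2$ and $r_2=3$:
\begin{align*}
T_1(t)\,T_1(t+2)&=T_2(t+1)\,T_2(t+2)+T_1(t+1),\\
T_2(t)\,T_2(t+3)&=T_1(t+1)+1.
\end{align*}
\end{example}

\subsection{The known periodic cases and their history}

Zamolodchikov \cite{Z} conjectured periodicity for the $Y$-systems of simply-laced Dynkin diagrams. Fomin and Zelevinsky \cite{FZy} proved this, and Keller \cite{K} proved the version for pairs of Dynkin diagrams. Among the systems with unequal $r_i$, those of quantum affine algebras were shown to be periodic by Inoue, Iyama, Keller, Kuniba and Nakanishi \cite{IIKKN}, and the sine-Gordon systems by Nakanishi and Stella \cite{NS}.

In the setting of Example~\ref{ex:bipartite} there is a complete answer. The terms used in it are recalled in Section~\ref{sec:prelim}.

\begin{theorem}[Galashin--Pylyavskyy \cite{GP}]\label{thm:GP}
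For a bipartite recurrent quiver, periodicity of the $T$-system is equivalent to each of the following: all components of $\Gamma$ and $\Delta$ are $ADE$ Dynkin diagrams; there is a strictly subadditive labeling; there is a fixed point; all solutions of the tropical $T$-system are periodic.
\end{theorem}

They obtain periodicity by going through Stembridge's list \cite{S} of commuting Cartan matrices, with the help of Keller's theorem and a computer. Chin \cite{C1} extended the theorem to skew-symmetrizable bipartite matrices, again through a classification, and then proved half-periodicity \cite{C2}.

Less is known about general $T$-data. Mizuno \cite[Section 5]{M1} proved that a periodic system has a strictly subadditive labeling, a property he calls \emph{simultaneous positivity}. In \cite{M2} he classified the periodic systems with $|I|=2$ and $D=1$, and recorded the general problem as open. Our aim is a necessary and sufficient condition that holds in every rank.

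\subsection{Preliminaries}\label{sec:prelim}

Inequalities between vectors are entrywise.

\subsubsection{Subadditive and superadditive labelings}

Let $z>0$. A row vector $\nu\in\R_{>0}^I$ is a \emph{strictly $z$-subadditive labeling} if $\nu A^+(z)>0$ and $\nu A^-(z)>0$, that is,
\[
(1+z^{r_j})\,\nu_j>\sum_i\nu_i\,N^\pm_{ij}(z)\qquad\text{for all $j$ and both signs.}
\]
Equivalently, if $T_i(t)$ is given the weight $\nu_iz^t$, then the left side of \eqref{eq:T} is heavier than each monomial on the right. For $z=1$ we just say \emph{strictly subadditive}. This is the notion used in \cite{GP} and \cite{M1}.

A nonzero row vector $w\in\R_{\geq0}^I$ is a \emph{$z$-superadditive labeling} if both $wA^+(z)\le0$ and $wA^-(z)\le0$.

\subsubsection{Fixed points}

A \emph{fixed point of the $T$-datum} is a vector $\rho\in\R_{>1}^I$ such that $T_i(t)=\rho_i$ solves \eqref{eq:T}. In Example~\ref{ex:octagon}, the labeling $\nu=(3,2)$ is strictly subadditive and $\rho=\bigl(1+\sqrt2,\sqrt{2+\sqrt2}\bigr)$ is a fixed point.

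\subsubsection{The tropical recurrence}

The \emph{tropical $T$-system} is the recurrence
\begin{equation}\label{eq:trop}
\mathfrak t_j(t)+\mathfrak t_j(t+r_j)=\max_{\epsilon=\pm}\ \sum_{i,p}n^\epsilon_{ij}(p)\,\mathfrak t_i(t+p)
\end{equation}
for real numbers $\mathfrak t_i(t)$, with arbitrary initial values.

\subsubsection{Reversible $T$-data}

We call a $T$-datum \emph{reversible} if, for at least one sign $\epsilon$, there are real numbers $c_i$ such that each function
\[
z^{\,c_j-c_i-r_i/2}\,N^\epsilon_{ij}(z)
\]
is invariant under $z\mapsto z^{-1}$. This says that one of the two monomials in \eqref{eq:T} is symmetric under time reversal, once the origin of time is suitably chosen for each $T_i$. The bipartite systems of \cite{GP,C1} and all six systems of \cite[Table 1]{M2} are reversible, with $c_i=0$.

\subsubsection{Mutation loops}

Let $B$ be a skew-symmetrizable $n\times n$ integer matrix. A \emph{mutation loop} is a sequence of mutations, followed by a relabeling, that takes $B$ to $B$. Iterating it in both directions gives coefficient-free seeds $(\bx(t),B)$, $t\in\Z$, with $\bx(t+1)=\phi(\bx(t))$. Here $\phi$ is a birational map that restricts to a diffeomorphism of $\R_{>0}^n$. The loop is \emph{periodic} if $\phi$ has finite order. A \emph{positive fixed point} of the loop is a fixed point of $\phi$ in $\R_{>0}^n$. Mutation of $Y$-seeds along the loop gives a second diffeomorphism $\phi_Y$ of $\R_{>0}^n$.

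Every $T$-system is of this kind. By \cite[Section 3.3]{M1}, a $T$-datum determines a skew-symmetrizable matrix $B$ of size $n=\sum_ir_i$ and a mutation loop of $B$ for which
\[
\bx(t)=\bigl(T_i(t+p)\bigr)_{i\in I,\ 0\le p<r_i}.
\]

We say that $B$ \emph{has enough $g$-vectors} if no nonzero $\lambda\in\R^n$ satisfies $\langle g,\lambda\rangle\le0$ for all $g$-vectors $g$ of cluster variables. If $B$ has a reddening sequence, then $\pm e_1,\dots,\pm e_n$ are $g$-vectors, so this condition holds.

\subsection{The main theorems and the plan of the proof}

\begin{theorem}\label{thm:main}
For any $T$-datum, the following are equivalent.
\begin{enumerate}
\item\label{it:all} For every $z>0$ there is a strictly $z$-subadditive labeling.
\item\label{it:sub} There is a strictly subadditive labeling, and there is no $z$-superadditive labeling for any $z>0$.
\item\label{it:fix} There is a fixed point, and there is no $z$-superadditive labeling for any $z>0$.
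\item\label{it:trop} Every solution of the tropical $T$-system is bounded.
\item\label{it:per} The $T$-system is periodic.
\end{enumerate}
\end{theorem}

In a wide range of cases the parameter $z$ can be dropped. Periodicity is then decided by $2|I|$ linear inequalities in $|I|$ positive unknowns.

\begin{theorem}\label{thm:z1}
Suppose that a $T$-datum satisfies at least one of the following:
\begin{itemize}
\item[(a)] it is reversible;
\item[(b)] its matrix $B$ has enough $g$-vectors;
\item[(c)] every solution of \eqref{eq:trop} grows subexponentially as $t\to\pm\infty$.
\end{itemize}
Then its $T$-system is periodic if and only if it has a strictly subadditive labeling, if and only if it has a fixed point.
\end{theorem}

The last two theorems apply to all mutation loops, whether or not they come from a $T$-datum.

\begin{theorem}\label{thm:jacobian}
A mutation loop is periodic if and only if it has a positive fixed point at which the Jacobian $J$ of $\phi$ has the following property: $J$ has no positive real eigenvalue other than $1$, and no Jordan block of size at least two with eigenvalue $1$. In that case $\phi$ and $J$ have the same order.
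\end{theorem}

In particular, the least period in Theorem~\ref{thm:main} is that of a linear recurrence, namely the linearization of \eqref{eq:T} at the fixed point.

\begin{theorem}\label{thm:red}
If $B$ has enough $g$-vectors, then the following are equivalent for a mutation loop of $B$.
\begin{enumerate}
\item The loop is periodic.
\item The loop has a positive fixed point.
\item For some $y\in\R_{>0}^n$ and some compact $K\subset\R_{>0}^n$, we have $\phi_Y^t(y)\in K$ for infinitely many $t$.
\end{enumerate}
\end{theorem}

Ishibashi proved that every periodic loop has a positive fixed point \cite[Proposition 2.3]{I1}; see also the appendix of \cite{I2}. We use this for the necessity statements in Theorems~\ref{thm:jacobian} and~\ref{thm:red}. He proved the converse for seeds of Teichm\"uller type, a class that includes finite types and surfaces \cite{I1}. The eigenvalues of the Jacobian were studied by Mizuno \cite{M3} for systems already known to be periodic.

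Section~\ref{sec:cluster} derives an inequality from Laurent positivity, on which the later sections depend. Sections~\ref{sec:fix}--\ref{sec:necessary} prove the implications
\[
(\ref{it:trop})\Longleftrightarrow(\ref{it:per})\Longrightarrow(\ref{it:all})\Longrightarrow(\ref{it:sub})\Longleftrightarrow(\ref{it:fix})
\]
of Theorem~\ref{thm:main} by adapting arguments of \cite{GP,M1}. The main new step is (\ref{it:fix})$\Longrightarrow$(\ref{it:per}), in Section~\ref{sec:packing}. There we attach to the clusters $\bx(t)$ disjoint sets of equal volume inside one convex set. If that set is bounded, the clusters repeat. If it is unbounded, we obtain a superadditive labeling. Theorems~\ref{thm:jacobian} and~\ref{thm:red} are proved in Section~\ref{sec:loops}, and Theorem~\ref{thm:z1} in Section~\ref{sec:z1}.

\begin{remark}
We do not know whether Theorem~\ref{thm:z1} holds with none of the hypotheses (a)--(c). Also, our results are criteria. They do not list the periodic $T$-data, and they give no closed formula for the period like the value $2(h+h')$ found in \cite{GP} in terms of Coxeter numbers.
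\end{remark}

\section{Cluster variables at positive and tropical points}\label{sec:cluster}

\subsection{Laurent positivity}

Consider a skew-symmetrizable cluster algebra of geometric type, with $n$ mutable and $N-n$ frozen variables. Frozen variables will be needed only for Theorem~\ref{thm:red}. We denote a seed by its extended cluster $\bu=(u_1,\dots,u_N)$, and call the set $\{u_1,\dots,u_n\}$ its \emph{cluster}. Its exchange relations are
\[
u_ku_k'=M_k^++M_k^-\qquad(1\le k\le n),
\]
where $M_k^\pm$ are monomials in the variables $u_j$ with $j\ne k$.

\begin{theorem}[\cite{FZ1}, {\cite[Proposition 11.2]{FZ2}}, \cite{LS}, {\cite[Corollary 0.4]{GHKK}}]\label{thm:positivity}
For every cluster variable $x$ and every seed $\bu$ there is a finite expansion $x=\sum_{m\in\Z^N}c_m\bu^m$ with $c_m\in\Z_{\geq0}$. The frozen variables occur in it with nonnegative exponents.
\end{theorem}

We write $\supp_\bu(x)=\{m: c_m\neq0\}$.

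\subsection{Positive points}

A \emph{positive point} $\rho\in\R_{>0}^N$ assigns values to the initial variables, and hence a value $x(\rho)>0$ to every cluster variable $x$. Mutations are subtraction-free involutions, so the values on any one seed may be prescribed arbitrarily. Define
\[
\kappa(\bu,\rho)=\min_{1\le k\le n}\ \log\frac{M_k^+(\rho)+M_k^-(\rho)}{\max\bigl(M_k^+(\rho),M_k^-(\rho)\bigr)}>0,
\]
and for $m\in\Z^N$ put
\[
d(m)=\max(0,-m_1,\dots,-m_n).
\]
The next lemma says that a monomial with a large denominator is exponentially small compared with any cluster variable that contains it.

\begin{lemma}\label{lem:key}
For every cluster variable $x$, seed $\bu$, positive point $\rho$ and $m\in\supp_\bu(x)$,
\[
\langle m,\log\bu(\rho)\rangle\le\log x(\rho)-\kappa(\bu,\rho)\,d(m).
\]
\end{lemma}

\begin{proof}
If $d(m)=0$, this follows from Theorem~\ref{thm:positivity}. Suppose that $d=d(m)>0$, and choose $k\le n$ with $m_k=-d$. Expand $x$ in the seed obtained from $\bu$ by mutating at $k$:
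\[
x=\sum_{e\in\Z}(u_k')^eP_e=\sum_{e\in\Z}u_k^{-e}(M_k^++M_k^-)^eP_e.
\]
Each $P_e$ is a Laurent polynomial with nonnegative integer coefficients in the variables $u_j$, $j\neq k$. Only the term $e=d$ has degree $-d$ in $u_k$. Therefore
\[
\bu^m=u_k^{-d}(M_k^+)^s(M_k^-)^{d-s}\,q
\]
for some $0\le s\le d$ and some monomial $q$ that occurs in $P_d$. Evaluating at $\rho$, we get
\[
x\ \geq\ (u_k')^dq\ =\ \frac{(M_k^++M_k^-)^d}{(M_k^+)^s(M_k^-)^{d-s}}\,\bu^m\ \geq\ e^{\kappa(\bu,\rho)d}\,\bu^m.\qedhere
\]
\end{proof}

The following statement is a case of the known \emph{proper Laurent monomial property} (see \cite{CKLP}). We include a derivation from positivity.

\begin{lemma}\label{lem:proper}
If $d(m)=0$ for some $m\in\supp_\bu(x)$, then $x\in\{u_1,\dots,u_n\}$.
\end{lemma}

\begin{proof}
Choose a seed $\bv$ with $x=v_l$. Since $m_1,\dots,m_n\geq0$, the quotient $\bu^m/x$ is a Laurent polynomial in $\bv$ with nonnegative integer coefficients. It is at most $1$ at every positive point. A nonconstant monomial is unbounded on $\R_{>0}^N$, so this quotient is the constant $1$, and $\bu^m=v_l$.

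Let $j\le n$ with $m_j>0$. Then $u_j$ is a unit of $\Z[\bv^{\pm1}]$ with positive coefficients, so $u_j=\bv^{m'}$ for some $m'$. Lemma~\ref{lem:key}, applied to $u_j$ and $\bv$, gives $d(m')=0$. Also $m'_1,\dots,m'_n$ are not all zero, because $u_j$ is algebraically independent of the frozen variables. Thus $u_j$ has total degree at least $1$ in $v_1,\dots,v_n$.

Comparing these degrees in $\bu^m=v_l$ gives $m_1+\dots+m_n=1$. Hence $x=qu_j$ for some $j\le n$ and some Laurent monomial $q$ in the frozen variables. By the last sentence of Theorem~\ref{thm:positivity}, both $q$ and $q^{-1}$ are polynomials, so $q=1$.
\end{proof}

\subsection{Tropical points}

For $\lambda\in\R^N$, and for $x$ a cluster variable or a frozen variable, put
\[
\tl(x)=\lim_{s\to+\infty}\frac1s\log x(e^{s\lambda_1},\dots,e^{s\lambda_N}).
\]
The limit exists by Theorem~\ref{thm:positivity}. Taking such limits turns products into sums and sums into maxima. So if $\lambda_\bu=(\tl(u_1),\dots,\tl(u_N))$, then for every seed $\bu$ we have
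\begin{equation}\label{eq:support}
\tl(x)=\max_{m\in\supp_\bu(x)}\langle m,\lambda_\bu\rangle.
\end{equation}

A mutation at $k$ changes only the $k$-th coordinate of $\lambda_\bu$. It replaces that coordinate by its negative plus a continuous function of the others. Fubini's theorem now gives the following.

\begin{lemma}\label{lem:volume}
The map $\lambda\mapsto\lambda_\bu$ is a homeomorphism of $\R^N$ that commutes with multiplication by positive scalars. It preserves each $n$-dimensional slice on which the frozen coordinates are constant, and it preserves Lebesgue measure on that slice.
\end{lemma}

For a mutation loop we put $\tau(\lambda)=\lambda_{\bx(1)}$, so that $\tau^t(\lambda)=\lambda_{\bx(t)}$ for all $t\in\Z$. By \eqref{eq:support}, every coordinate of $\tau^t$ is a convex function of $\lambda$. For the loop of a $T$-datum, $\mathfrak t_i(t)=\tl(T_i(t))$ is the solution of \eqref{eq:trop} with initial values $\lambda$.

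\section{Strictly subadditive labelings $\Longleftrightarrow$ fixed points}\label{sec:fix}

The next proposition gives (\ref{it:sub})$\Longleftrightarrow$(\ref{it:fix}) in Theorem~\ref{thm:main}. The argument is that of \cite[Section 4]{GP}.

\begin{proposition}\label{prop:fix}
A $T$-datum has a fixed point if and only if it has a strictly subadditive labeling.
\end{proposition}

\begin{proof}
If $\rho$ is a fixed point, then $\log\rho$ is strictly subadditive. Conversely, rescale a strictly subadditive labeling $\nu$ so that all entries of $\nu A^\pm(1)$ are at least $\log2$. On the box $\prod_i[1,e^{\nu_i}]$ define
\[
Z(\rho)_j=\Bigl(\prod_i\rho_i^{N^+_{ij}(1)}+\prod_i\rho_i^{N^-_{ij}(1)}\Bigr)^{1/2}.
\]
Each product lies between $1$ and $\frac12e^{2\nu_j}$, so $\sqrt2\le Z(\rho)_j\le e^{\nu_j}$. By Brouwer's theorem $Z$ fixes a point of the box, and all coordinates of this point exceed $1$.
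\end{proof}

The implication (\ref{it:all})$\Longrightarrow$(\ref{it:sub}) follows from a maximum principle.

\begin{lemma}\label{lem:max}
Suppose that a strictly $z$-subadditive labeling $\nu$ exists, and let $\epsilon$ be a sign. Then no nonzero $w\in\R_{\geq0}^I$ satisfies $wA^\epsilon(z)\le0$.
\end{lemma}

\begin{proof}
Given such a $w$, let $c=\max_iw_i/\nu_i>0$ be attained at $j$. Then
\[
(1+z^{r_j})w_j\le\sum_iw_iN^\epsilon_{ij}(z)\le c\sum_i\nu_iN^\epsilon_{ij}(z)<c\,(1+z^{r_j})\nu_j=(1+z^{r_j})w_j,
\]
which is absurd.
\end{proof}

\section{Bounded tropical solutions $\Longleftrightarrow$ periodicity}\label{sec:trop}

\begin{proposition}\label{prop:trop}
A mutation loop is periodic if and only if every orbit of $\tau$ is bounded.
\end{proposition}

\begin{proof}
If $\phi^\Omega=\id$, then $\tau^\Omega=\id$. Conversely, suppose that the orbits of $\pm e_1,\dots,\pm e_n$ are bounded. By \eqref{eq:support}, all the sets $\supp_{\bx(0)}(x_k(t))$ lie in one finite subset of $\Z^n$. The $n$ supports at time $t$ determine the map $\tau^t$, so $\tau$ has only finitely many distinct powers. Hence $\tau^\Omega=\id$ for some $\Omega\geq1$.

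By \eqref{eq:support} again, $\supp_{\bx(0)}(x_k(\Omega))=\{e_k\}$. Lemma~\ref{lem:proper} shows that $x_k(\Omega)$ is an initial variable, and it can only be $x_k(0)$.
\end{proof}

For $T$-data this is the equivalence (\ref{it:trop})$\Longleftrightarrow$(\ref{it:per}).

\section{Periodicity implies strict $z$-subadditivity}\label{sec:necessary}

Labelings are obtained in \cite[Section 7]{GP} and in \cite{M1} by summing a solution over a period. If the solution vanishes at both ends of the period, the same sum can be taken with weights $z^{-t}$. This proves (\ref{it:per})$\Longrightarrow$(\ref{it:all}).

\begin{proposition}\label{prop:necessary}
A periodic $T$-system has a strictly $z$-subadditive labeling for every $z>0$.
\end{proposition}

\begin{proof}
Let $\Omega$ be a period. Set all initial variables equal to $1$, and put $\ell_i(t)=\log T_i(t)$. By Theorem~\ref{thm:positivity}, $\ell_i(t)\geq0$. Moreover $\ell_i(t)=0$ for $0\le t<r_i$ and for $\Omega\le t<\Omega+r_i$. Define
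\[
\nu_i=\sum_{t=0}^{\Omega-1}\ell_i(t)z^{-t}\geq0.
\]
The vanishing just noted gives
\[
\sum_{t=0}^{\Omega-1}\ell_i(t+p)z^{-t}=z^p\nu_i\qquad\text{for }0\le p\le r_i.
\]
By \eqref{eq:T}, for either sign we have
\[
\ell_j(t)+\ell_j(t+r_j)>\sum_{i,p}n^\pm_{ij}(p)\,\ell_i(t+p).
\]
Multiply this by $z^{-t}$ and sum over $0\le t<\Omega$. The result is
\[
(1+z^{r_j})\,\nu_j>\sum_i\nu_iN^\pm_{ij}(z)\geq0.
\]
So $\nu$ is positive and strictly $z$-subadditive.
\end{proof}

\section{From a fixed point to periodicity}\label{sec:packing}

\subsection{Counting clusters by volume}

We return to the setting of Section~\ref{sec:cluster}. Fix a positive point $\rho$, and let
\[
L=\{\lambda\in\R^N:\lambda_k=\log\rho_k\text{ for all }k>n\}.
\]
Define the closed convex set
\[
P(\rho)=\{\lambda\in L:\ \tl(x)\le\log x(\rho)\text{ for every cluster variable }x\}.
\]

\begin{proposition}\label{prop:packing}
Let $\kappa_0>0$. Let $\mathcal S$ be a family of seeds with pairwise distinct clusters such that $\kappa(\bu,\rho)\geq\kappa_0$ for all $\bu\in\mathcal S$. Then
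\[
|\mathcal S|\cdot\Bigl(\frac{\kappa_0}{n+2}\Bigr)^n\le\vol_nP(\rho).
\]
\end{proposition}

\begin{proof}
Put $\varepsilon=\kappa_0/(n+2)$. For $\lambda\in L$, call $\log x(\rho)-\tl(x)$ the \emph{slack} of $x$ at $\lambda$. For $\bu\in\mathcal S$, let $U_\bu$ be the set of $\lambda\in L$ at which each of $u_1,\dots,u_n$ has slack in $[0,\varepsilon]$. In the coordinates $\lambda_\bu$ this set is a cube, so $\vol_nU_\bu=\varepsilon^n$ by Lemma~\ref{lem:volume}.

Let $\lambda\in U_\bu$, let $x$ be any cluster variable, and let $m\in\supp_\bu(x)$. The vector $\lambda_\bu$ is obtained from $\log\bu(\rho)$ by decreasing each of the first $n$ coordinates by at most $\varepsilon$. This increases the pairing with $m$ by at most $n\varepsilon\,d(m)$. Lemma~\ref{lem:key} therefore gives
\[
\langle m,\lambda_\bu\rangle\le\log x(\rho)-\kappa_0\,d(m)+n\varepsilon\,d(m)=\log x(\rho)-2\varepsilon\,d(m).
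\]
By \eqref{eq:support}, the slack of $x$ is nonnegative. Hence $U_\bu\subset P(\rho)$.

If $x\notin\{u_1,\dots,u_n\}$, then Lemma~\ref{lem:proper} gives $d(m)\geq1$ for every $m\in\supp_\bu(x)$, so the slack of $x$ is at least $2\varepsilon$. Thus the cluster of $\bu$ can be recovered from any $\lambda\in U_\bu$: it is the set of cluster variables with slack at most $\varepsilon$. It follows that the sets $U_\bu$ are pairwise disjoint, and the inequality is proved.
\end{proof}

\subsection{Loops of infinite order}

\begin{proposition}\label{prop:dichotomy}
Suppose that a mutation loop has a positive fixed point $\rho$ and is not periodic. Then there are $z>0$ and a nonzero $\lambda\in\R_{\le0}^n$ with $\tau(\lambda)=z\lambda$.
\end{proposition}

\begin{proof}
The tuples $\bx(t)$ are pairwise distinct, so they give infinitely many clusters. These seeds have the same matrix $B$ and the same values at $\rho$, so $\kappa(\bx(t),\rho)$ does not depend on $t$. By Proposition~\ref{prop:packing}, $P(\rho)$ has infinite volume and is therefore unbounded.

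Consider the closed convex cone
\[
C=\{\lambda\in\R^n:\ \tau^t(\lambda)\le0\text{ for all }t\in\Z\}\subset\R_{\le0}^n.
\]
Choose $\lambda^{(s)}\in P(\rho)$ such that $\|\lambda^{(s)}\|\to\infty$ and $\lambda^{(s)}/\|\lambda^{(s)}\|$ converges. For each $t$ we have $\tau^t(\lambda^{(s)})\le\log\rho$. Dividing by $\|\lambda^{(s)}\|$ and passing to the limit, we find a unit vector in $C$.

So $C_1=\{\lambda\in C:\sum_k\lambda_k=-1\}$ is nonempty, compact and convex. The bijection $\tau$ fixes $0$ and preserves $C$. Hence $\lambda\mapsto\tau(\lambda)/\|\tau(\lambda)\|_1$ is a continuous map from $C_1$ to itself. By Brouwer's theorem it has a fixed point, which is the required $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Sections~\ref{sec:fix}--\ref{sec:necessary}, only (\ref{it:fix})$\Longrightarrow$(\ref{it:per}) remains. Suppose that the $T$-datum has a fixed point but its $T$-system is not periodic. Then its loop has a positive fixed point. Take $\lambda$ and $z$ from Proposition~\ref{prop:dichotomy}. Since $\tau^t(\lambda)=z^t\lambda$, the corresponding solution of \eqref{eq:trop} has the form
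\begin{equation}\label{eq:eigen}
\mathfrak t_i(t)=-w_iz^t,\qquad w\in\R_{\geq0}^I\setminus\{0\}.
\end{equation}
Substituting this into \eqref{eq:trop} gives
\[
(1+z^{r_j})\,w_j=\min_{\epsilon=\pm}\ \sum_iw_iN^\epsilon_{ij}(z)\qquad\text{for all }j.
\]
So $w$ is a $z$-superadditive labeling, and (\ref{it:fix}) fails.
\end{proof}

\section{Arbitrary mutation loops}\label{sec:loops}

\subsection{The Jacobian at a positive fixed point}

\begin{lemma}\label{lem:linear}
Let $J$ be an invertible real matrix with the spectral property stated in Theorem~\ref{thm:jacobian}. Suppose that a vector $\ba$ satisfies $J^t\ba\le\ba$ for all $t\in\Z$. Then $\inf_{t\geq1}\|J^t\ba-\ba\|=0$.
\end{lemma}

\begin{proof}
Let $h(z)$ be any coordinate of
\[
\sum_{t\geq0}(\ba-J^t\ba)z^t=(1-z)^{-1}\ba-(1-zJ)^{-1}\ba.
\]
This is a rational function with nonnegative Taylor coefficients. It has no pole in $(0,1)$ and at most a simple pole at $1$. By Pringsheim's theorem its series converges for $|z|<1$, and there
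\[
|h(z)|\le h(|z|)=O\bigl((1-|z|)^{-1}\bigr).
\]
So all poles of $h$ on the unit circle are simple, and its Taylor coefficients are bounded.

The same reasoning applies to $J^{-1}$. Hence $J^t\ba$ is bounded for $t\in\Z$, which means that $\ba$ is a sum of complex eigenvectors of $J$ with eigenvalues of modulus one. By Dirichlet's approximation theorem, some $t\geq1$ brings the $t$-th powers of all these eigenvalues as close to $1$ as we wish.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:jacobian}]
A periodic loop has a positive fixed point by \cite[Proposition 2.3]{I1}. If $\phi^t=\id$, then $J^t=1$ at that point, so $J$ has the stated property.

Conversely, let $\rho$ be a positive fixed point at which $J$ has this property. Put $\ba=\log\rho$ and $\kappa=\kappa(\bx(0),\rho)$. We compute $J$ in logarithmic coordinates, which only conjugates it by a diagonal matrix. Write $x_k(t)=\sum_mc_m\bx(0)^m$ and put $\pi_m=c_m\rho^m/\rho_k$. The numbers $\pi_m$ are nonnegative, and their sum is $1$ because $\rho$ is fixed. Differentiating $\log x_k(t)$ shows that the $k$-th row of $J^t$ is $\sum_m\pi_mm$. By Lemma~\ref{lem:key},
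\begin{equation}\label{eq:gap}
(\ba-J^t\ba)_k=\sum_m\pi_m\bigl(\log\rho_k-\langle m,\ba\rangle\bigr)\geq\kappa\sum_m\pi_m\,d(m)\geq0
\end{equation}
for all $t\in\Z$.

By Lemma~\ref{lem:linear}, there is a $t\geq1$ for which the left side of \eqref{eq:gap} is less than $\kappa$ for all $k$. Each $x_k(t)$ then has a monomial with $d(m)=0$, so it is an initial variable by Lemma~\ref{lem:proper}. Therefore $\phi^t$ permutes the coordinates, and $\phi$ has finite order.

Finally, suppose that $J^t=1$. The left side of \eqref{eq:gap} vanishes, so $\phi^t$ again permutes the coordinates. The matrix of this permutation is $J^t$, and hence $\phi^t=\id$. So $\phi$ and $J$ have the same order.
\end{proof}

\subsection{Matrices with enough $g$-vectors}

The boundedness step in the next proof is close to an argument of Ishibashi \cite{I2}, who uses it to find fixed points of finite subgroups of the cluster modular group.

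\begin{proof}[Proof of Theorem~\ref{thm:red}]
The implication (1)$\Longrightarrow$(2) is \cite[Proposition 2.3]{I1}. The ratios $\hat y_k=M_k^+/M_k^-$ transform by $Y$-seed mutation \cite[Proposition 3.9]{FZ4}. So their values at a fixed point of $\phi$ form a fixed point of $\phi_Y$, which gives (2)$\Longrightarrow$(3).

Assume (3). Take the cluster algebra of $B$ with principal coefficients, so that $N=2n$, and the positive point $\rho=(1,\dots,1,y_1,\dots,y_n)$. Let $\bu(t)$ be the seed reached by performing the loop $t$ times. Its ratios $\hat y_k$ at $\rho$ are the coordinates of $\phi_Y^t(y)$. Hence there is a $\kappa_0>0$ such that $\kappa(\bu(t),\rho)\geq\kappa_0$ for infinitely many $t$.

A cluster variable $x$ with $g$-vector $g$ contains the monomial $x_1^{g_1}\cdots x_n^{g_n}$ in its expansion in the initial seed. This follows from the separation formula \cite[Corollary 6.3]{FZ4} and the fact that $F$-polynomials have constant term $1$ \cite{GHKK}. Identifying $L$ with $\R^n$, we get $\langle g,\lambda\rangle\le\log x(\rho)$ for all $\lambda\in P(\rho)$. If $P(\rho)$ were unbounded, a limiting direction would be a nonzero vector that pairs nonpositively with every $g$-vector. So $P(\rho)$ is bounded.

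By Proposition~\ref{prop:packing}, the seeds $\bu(t)$ with $\kappa(\bu(t),\rho)\geq\kappa_0$ have only finitely many different clusters. Two of them, at times $t\neq t'$, thus have the same ordered cluster. Setting the frozen variables equal to $1$ gives $\bx(t)=\bx(t')$, that is, $\phi^{t-t'}=\id$.
\end{proof}

\section{Cases in which $z=1$ is enough}\label{sec:z1}

\begin{proof}[Proof of Theorem~\ref{thm:z1}]
By Propositions~\ref{prop:fix} and~\ref{prop:necessary}, it suffices to prove periodicity when both a strictly subadditive labeling and a fixed point exist.

(a) Let $\epsilon$ and $c_i$ be as in the definition of reversibility. The function $z^{c_j-c_i-r_i/2}N^\epsilon_{ij}(z)$ is a sum of $N^\epsilon_{ij}(1)$ powers $z^q$. The multiset of exponents $q$ is symmetric about $0$ and lies in an interval of length less than $r_i$. So $|q|<r_i/2$, and
\[
z^q+z^{-q}\le z^{r_i/2}+z^{-r_i/2}\qquad\text{for all }z>0.
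\]
Summing over the exponents and rearranging, we obtain
\[
z^{c_j}N^\epsilon_{ij}(z)\le\tfrac12\,z^{c_i}(1+z^{r_i})\,N^\epsilon_{ij}(1).
\]
Suppose that $w$ is a $z$-superadditive labeling, and put $w'_i=z^{c_i}(1+z^{r_i})\,w_i$. Then
\[
w'_j\le\sum_iw_i\,z^{c_j}N^\epsilon_{ij}(z)\le\tfrac12\sum_iw'_i\,N^\epsilon_{ij}(1),
\]
which says that $w'A^\epsilon(1)\le0$. This contradicts Lemma~\ref{lem:max}. Hence condition (\ref{it:sub}) of Theorem~\ref{thm:main} holds.

(b) The loop has a positive fixed point, so Theorem~\ref{thm:red} applies.

(c) If the system is not periodic, then the proof of Theorem~\ref{thm:main} gives a tropical solution \eqref{eq:eigen} in which $w$ is $z$-superadditive. By Lemma~\ref{lem:max} we have $z\neq1$. So this solution grows exponentially in one direction of time, contrary to (c).
\end{proof}

\begin{example}
In Example~\ref{ex:bipartite}, suppose that the commuting matrices $C_\Gamma=2-A_\Gamma$ and $C_\Delta=2-A_\Delta$ are Cartan matrices of finite type. Their inverses are nonnegative with positive diagonal. Hence
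\[
\nu=(1,\dots,1)\,C_\Gamma^{-1}C_\Delta^{-1}
\]
is positive and satisfies $\nu C_\Gamma>0$ and $\nu C_\Delta>0$. By Theorem~\ref{thm:z1}(a) the $T$-system is periodic. The same labeling works for non-simply-laced pairs. This recovers the existence of a period in \cite{K,GP,C1} with no case analysis.
\end{example}

\begin{remark}\label{rem:sharp}
For the labeling criterion it matters that both factors on the left of \eqref{eq:T} have the same index $j$. Performing each mutation of the Kronecker quiver three times in a row gives the system
\[
U_tV_t=V_tW_t=W_tU_{t+2}=U_{t+1}^2+1.
\]
The weights $1,2,2$ for $U,V,W$ are strictly subadditive. But $U_tU_{t+2}=U_{t+1}^2+1$, and this recurrence is not periodic. Systems of this more general shape are covered by Theorems~\ref{thm:jacobian} and~\ref{thm:red}.

In those two theorems, the conditions on $J$ and on $g$-vectors cannot be omitted. As noted in \cite[Section 7]{GP}, the quiver $A_2\otimes A_2$ with every arrow tripled has the positive fixed point $(\frac12,\frac12,\frac12,\frac12)$, and by Theorem~\ref{thm:GP} its $T$-system is not periodic.
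\end{remark}

\end{document}
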